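# Sharp and generic reduction theorems for k-contact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Lucas, Rivas, Vilariño and Zawora proved a Marsden–Meyer–Weinstein theorem for co-oriented $k$-contact manifolds under two auxiliary conditions. We determine what happens without them. The degeneracy of the reduced form is computed from an explicit space of matrices with entries in the Lie algebra, and we find its largest possible dimension for every group and momentum value. For $k\ge3$, and actions that are free and proper on the space of Reeb leaves, reduction at zero succeeds for generic invariant forms, with one exceptional dimension, although the auxiliary conditions generically fail. In large dimension we treat all momentum values at once. For $k=2$ reduction can fail stably. We also treat non-co-orientable and polarised structures.

## 1. Setting and previous results

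Let $V=\mathbb R^k$. A form $\eta\in\Omega^1(M,V)$ is *$k$-contact* if it is pointwise onto $V$ and $TM=\ker\eta\oplus\ker d\eta$. Unlike [1], we allow the trivial case $\ker\eta=0$. The commuting *Reeb fields* $R_\alpha$ span $\ker d\eta$ and satisfy $\eta^\beta(R_\alpha)=\delta^\beta_\alpha$.

Put $D=\ker\eta$ and $\omega=d\eta|_D$. Write $\bar u$ for the $D$-component of a vector $u$. For a subspace $E\subset D_x$, put $E^\omega=\{v\in D_x:\omega(v,E)=0\}$. We call $E$ *closed* if $E^{\omega\omega}=E$.

Let $G$ be a connected Lie group of dimension $n\geq1$ preserving $\eta$. Write $\xi x=\xi_M(x)$ and $F=\operatorname{Hom}(\mathfrak g,V)$. The momentum map $J:M\to F$ is defined by $J(x)(\xi)=J_\xi(x)=\eta(\xi x)$. It is equivariant, and
$$dJ_\xi(u)=d\eta(u,\xi x),\qquad dJ_\xi(\zeta x)=-J(x)([\zeta,\xi]).\tag{1}$$

Fix $\mu\in F$ and put $\mathfrak h=\ker\mu$. We consider two kinds of level $N=J^{-1}(A\mu)$.

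* The *diagonal level*, used in [1]: $A$ is the group of invertible diagonal matrices, and $\mathfrak h_\alpha:=\ker\mu^\alpha$.
* The *intrinsic level*: $A=GL(V)$, and $\mathfrak h_\alpha:=\mathfrak h$ for all $\alpha$.

They agree if $k=1$ or $\mu=0$. In both cases $A\mu$ consists of the elements of $F$ that determine the same subspaces $\mathfrak h_\alpha$. It is open in
$$L=\{f\in F: f^\alpha|_{\mathfrak h_\alpha}=0\text{ for all }\alpha\}.$$
The common normaliser of the $\mathfrak h_\alpha$ is $\mathfrak g_{[\mu]}=\{\zeta:\mu\circ\operatorname{ad}_\zeta\in L\}$. Its ideal $\mathfrak k=\mathfrak h\cap\mathfrak g_{[\mu]}$ integrates to a connected subgroup $K$ preserving $N$.

We call $N$ *clean* if it is a submanifold with $T_xN=(d_xJ)^{-1}(L)$. We call it *admissible* if, in addition, $\pi:N\to M_\mu=N/K$ is a submersion onto a manifold. This is the regularity used in the proofs in [1], where the component levels $N_\alpha=(J^\alpha)^{-1}(\mathbb R^\times\mu^\alpha)$ are also taken to be clean.

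Let $S^\alpha_x=\ker\eta^\alpha_x\cap\ker d\eta^\alpha_x$, and let $\mathfrak k_\alpha$ be the algebra $\mathfrak k$ of the single covector $\mu^\alpha$.

**Known theorem** [1, Theorem 4.14]. *The quotient of an admissible diagonal level is $k$-contact if, for all $x\in N$ and all $\alpha$,*
$$T_xN_\alpha=S^\alpha_x+T_xN+\mathfrak k_\alpha x,\tag{C1}$$
$$\mathfrak kx=T_xN\cap\bigcap_\alpha\,(S^\alpha_x+\mathfrak k_\alpha x).\tag{C2}$$

These conditions come from the $k$-symplectic theorem of Marrero, Román-Roy, Salgado and Vilariño [3], which corrected an unconditional claim of Günther [2]. It was proposed in [5] that one of the two $k$-symplectic conditions suffices. The lemma behind this was refuted in [6], where the conditions are shown to be independent.

Blacker [4] expresses nondegeneracy through double orthogonals, and [1, Theorem 4.9] is a $k$-contact analogue. The tangent-space formula used there, [1, Lemma 4.7(2)], in general describes the intrinsic level rather than the diagonal one.

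For $k=1$, see Willett [7] and, without co-orientation, Grabowska and Grabowski [8], with the reduction group corrected in [1]. Reductions of jet bundles are studied in $k$-contact terms in [10]. For $k\geq2$, the paper [1] leaves open both non-co-orientable reduction and the construction of a homogeneous $k$-symplectic principal bundle.

## 2. Results

For a clean level and $x\in N$, put
$$U_x=T_xN\cap D_x,\qquad C_x=U_x\cap U_x^\omega,\qquad \Delta_x=C_x/\mathfrak kx .$$
The inclusion $\mathfrak kx\subset C_x$ follows from (1). We call $\Delta_x$ the *defect*.

For $\nu\in A\mu$, let $\mathfrak m_\nu$ be the space of $k\times k$ matrices $B=(\xi^\alpha_\beta)$ with
$$\xi^\alpha_\beta\in\mathfrak h_\beta,\qquad \sum_\beta\nu^\beta([\zeta,\xi^\alpha_\beta])=0\quad\text{for all }\alpha\text{ and all }\zeta\in\mathfrak h_\alpha .$$
A scalar matrix $\xi I$ lies in $\mathfrak m_\nu$ exactly when $\xi\in\mathfrak k$. Consider the following equation for $v\in D_x$:
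$$\iota_v\,d\eta^\alpha=\sum_\beta\iota_{\xi^\alpha_\beta x}\,d\eta^\beta,\qquad\alpha=1,\dots,k.\tag{2}$$

**Theorem A (reduction without auxiliary conditions).** *Let $N$ be a clean level of either kind.*

(a) *If $N$ is admissible, there is a unique form $\eta_\mu$ with $\pi^*\eta_\mu=\eta|_N$. The Reeb fields descend, and $\ker\eta_\mu\cap\ker d\eta_\mu\cong\Delta_x$ at $\pi(x)$. Thus $\eta_\mu$ is $k$-contact if and only if the defect vanishes everywhere.*

(b) *The space $C_x$ consists of the solutions of (2) with $B\in\mathfrak m_{J(x)}$. If $J$ is transverse to $A\mu$ at $x$, then $\Delta_x=0$ if and only if (2) is solvable only for the scalar matrices in $\mathfrak m_{J(x)}$.*

(c) *One always has*
$$\dim\Delta_x\le\delta:=(k-1)\sum_\alpha\dim\mathfrak h_\alpha+\sum_\alpha\dim(\mathfrak h_\alpha\cap\mathfrak g_{[\mu]})-\dim\mathfrak k .$$
*For every $G$, every $\mu$ and either kind of level, equality is attained for some free proper action whose momentum map is a submersion.*

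(d) *For $\mu=0$, the germs of reduced forms are exactly the germs $dz+\gamma$ on $V\times\mathbb R^m$ with $\gamma\in\Omega^1(\mathbb R^m,V)$ and $\dim\ker d\gamma_0\le(k^2-1)n$.*

For $k=1$ we get $\delta=0$, which is contact reduction. For $k\geq2$ we get $\delta>0$ unless $A\mu$ is open in $F$. The known theorem is the case in which only diagonal matrices are needed (Remark 1).

For the next result, assume that the leaves of $\ker d\eta$ are the fibres of a surjective submersion $\rho:M\to P$, and that $G$ acts freely and properly on $P$. Put
$$m=\dim M-k-(k+1)n,$$
so that a regular reduction at $0$ has dimension $m+k$.

Let $\mathcal E$ be the set of invariant $k$-contact forms with the same Reeb fields as $\eta$. They have the form $\eta+\rho^*\beta$, where $\beta$ is a section of $(T^*P\otimes V)/G\to P/G$. In the Whitney $C^\infty$ topology on these sections, $\mathcal E$ is open and is a Baire space. *Generic* means belonging to a residual, hence dense, subset of $\mathcal E$.

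**Theorem B (generic reduction).**

(a) *Let $k\ge3$ and $m\ge2$. For a generic form, $0$ is a regular value of $J$ and $J^{-1}(0)/G$ is $k$-contact, while (C1) fails unless $J^{-1}(0)$ is empty.*

(b) *Let $k\geq3$ and $(k-2)m\ge k(n+1)$. A generic form has the following properties for all $\mu$ simultaneously.*

* *The defect vanishes on every clean intrinsic level.*
* *On a clean diagonal level, $\Delta_x\neq0$ if and only if $x$ is a critical point of $J_\xi|_N$ for some $\xi\in\mathfrak g_{[\mu]}\setminus\mathfrak k$. In particular, the defect vanishes at all regular points of $J$.*

(c) *Let $k=2$ and $m\ge1$, or let $k\ge2$ and $m=1$. For every $G$ there are an $M$ and a nonempty open subset of $\mathcal E$ on which $0$ is a regular value and the reduced form is not $k$-contact.*

So, among $k\geq2$ and $m\geq1$, the range in (a) is optimal. We do not claim that the inequality in (b) is optimal.

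Now let $D$ be any distribution of corank $k$. Its *Levi form* is $\omega=d\eta|_D$ for a local defining form $\eta$. Orthogonals do not depend on the choice of $\eta$. The distribution is *maximally non-integrable* if $\omega$ is nondegenerate [11]. It is *$k$-contact* if it has local $k$-contact defining forms [9].

Suppose that $G$ preserves only $D$. For a subspace $\mathfrak h\subset\mathfrak g$, put
$$N_{\mathfrak h}=\bigl\{x:\{\xi:\xi x\in D_x\}=\mathfrak h\bigr\}.$$
For any local defining form, this is an intrinsic level of $J_\xi=\eta(\xi_M)$. The group $K$, cleanness and admissibility do not depend on that form. As in [8], call $N=N_{\mathfrak h}$ *transversal* if $TN+D=TM$ along $N$.

**Theorem C (no co-orientation).** *Let $D$ be maximally non-integrable and let $N_{\mathfrak h}$ be admissible.*

(a) *If $N_{\mathfrak h}$ is transversal, then $D\cap TN_{\mathfrak h}$ descends to a distribution $D_{\mathfrak h}$ of corank $k$ on $N_{\mathfrak h}/K$, whose Levi form has kernel $\Delta_x$. The space $C_x$ consists of the solutions of (2), read on $D_x$, with $B\in\mathfrak m_{J(x)}$. Moreover,*
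$$\dim\Delta_x\le(k-1)(k\dim\mathfrak h+\dim\mathfrak k).$$

(b) *Suppose that near each point of $N_{\mathfrak h}$ some $k$-contact defining form is preserved by all $\xi_M$ with $\xi\in\mathfrak h$. Then $N_{\mathfrak h}$ is transversal, and $D_{\mathfrak h}$ is $k$-contact if and only if the defect vanishes.*

(c) *Every co-oriented maximally non-integrable distribution of corank $k$ is a reduction of a $k$-contact distribution by a free proper $\mathbb R$-action. For each $k\ge2$, the reduced distribution can therefore fail to be $k$-contact even when the defect vanishes.*

Section 5 also constructs the homogeneous principal bundle asked for in [1].

The phase spaces of field theory are *polarised*: locally $D$ is the kernel of the Darboux form with components $dz^\alpha-\sum_ip_i^\alpha dq^i$. Write $\mathcal V_x=\langle\partial/\partial p^\alpha_i\rangle=\operatorname{Hom}(Q,V)$, where $Q$ is the space of $q$-directions. The algebra $\operatorname{End}V$ acts on $\mathcal V_x$ by composition.

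**Theorem D (polarised case).** *Let $D$ be polarised, let $x\in N_{\mathfrak h}$, and put $E_0=\mathfrak gx\cap\mathcal V_x$. Let $\widehat E_0$ be the $\operatorname{End}V$-submodule generated by $E_0$.*

(a) *Suppose that $N_{\mathfrak h}$ is clean. If $\widehat E_0=E_0$, then $\Delta_x=0$. If $\mathfrak h$ is a subalgebra, for example if $\mathfrak h=\mathfrak g$ or $G$ is abelian, then $\Delta_x\cong\widehat E_0/E_0$.*

(b) *If $\xi x\notin\mathcal V_x$ for all $\xi\ne0$, then near $x$ the level is automatically clean and transversal, with zero defect.*

(c) *If $G$ preserves the Darboux form and $\overline{\xi x}\notin\mathcal V_x$ for all $\xi\neq0$, then $d_xJ$ is onto, and the diagonal level through $x$ also has zero defect at $x$.*

## 3. Proof of Theorem A

**(a)** The form $\eta|_N$ is $K$-invariant and vanishes on $\ker d_x\pi=\mathfrak kx$, so it descends uniquely. The Reeb fields are $G$-invariant, and $dJ(R_\alpha)=0$ by (1). Hence they are tangent to $N$ and descend.

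Since $T_xN=U_x\oplus\ker d\eta_x$, the common kernel of $\eta|_N$ and $d\eta|_N$ is $C_x$. Downstairs, $\ker d\eta_\mu$ is therefore the direct sum of $\Delta_x$ and the span of the projected Reeb fields. This proves (a).

**(b)** Identify matrices with linear maps $F\to V$ by
$$B(f)^\alpha=\sum_\beta f^\beta(\xi^\alpha_\beta).$$
Put $\nu=J(x)$, and define $\partial_\nu B\in F$ by $(\partial_\nu B)(\zeta)=B(\nu\circ\operatorname{ad}_\zeta)$. Then
$$\mathfrak m_\nu=\{B: B(L)=0,\ \partial_\nu B\in L\}.$$
By (1), equation (2) reads
$$\iota_vd\eta=-B\circ d_xJ.\tag{3}$$
Evaluating (3) on $\zeta x$ and using both identities in (1) gives
$$d_xJ(v)=\partial_\nu B.\tag{4}$$

Let $v\in D_x$. By cleanness, $T_xN$ is the kernel of the map $T_xM\to F/L$ induced by $d_xJ$. So $\iota_vd\eta$ vanishes on $T_xN$ if and only if (3) holds for some $B$ with $B(L)=0$. By (4), such a $v$ is tangent to $N$ if and only if $\partial_\nu B\in L$. This describes $C_x$.

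Let $\mathfrak s_x\subset\mathfrak m_\nu$ be the subspace of matrices for which (2) is solvable. The solution is unique because $\omega$ is nondegenerate. We obtain a linear surjection $\mathfrak s_x\to C_x$ with $\xi I\mapsto\xi x$, and hence a surjection
$$\mathfrak s_x/\mathfrak kI\longrightarrow\Delta_x.\tag{5}$$
Suppose that $\operatorname{im}d_xJ+L=F$. Then $v=0$ in (3) forces $B=0$, so (5) is an isomorphism. This proves (b).

**The bound in (c).** The pairing
$$\mathfrak h_\alpha\times\bigoplus_\beta\mathfrak h_\beta\to\mathbb R,\qquad(\zeta,(\xi_\beta))\mapsto\sum_\beta\nu^\beta([\zeta,\xi_\beta])$$
has left kernel $\mathfrak h_\alpha\cap\mathfrak g_{[\mu]}$. Its right kernel is the space of possible $\alpha$-th rows of $B\in\mathfrak m_\nu$. That space therefore has dimension
$$\sum_\beta\dim\mathfrak h_\beta-\dim\mathfrak h_\alpha+\dim(\mathfrak h_\alpha\cap\mathfrak g_{[\mu]}).$$
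Summing over $\alpha$ gives $\dim\mathfrak m_\nu-\dim\mathfrak k=\delta$. Now apply (5).

**A model.** We use a variant of the classical minimal-coupling construction. Let $O$ be a neighbourhood of $0$ in a vector space $T$, and let $\gamma\in\Omega^1(O,V)$. Let $\Psi:T\to\operatorname{Hom}(F,V)$ be linear, with
$$\operatorname{im}\Psi\cap\mathfrak gI=0,\qquad\ker\Psi\cap\ker d\gamma_b=0\quad(b\in O).\tag{6}$$
Take $M=V\times G\times F\times O$, with points $(z,g,p,b)$. Write tangent vectors as $u=(\dot z,\xi,f,t)$, using the left trivialisation of $TG$. Define
$$\eta(u)=\dot z+p(\xi)+(\Psi t)(p)+\gamma_b(t).$$
Then
$$d\eta(u,u')=(\xi'I+\Psi t')(f)-(\xi I+\Psi t)(f')-p([\xi,\xi'])+d\gamma_b(t,t').\tag{7}$$

Suppose that $u\in\ker d\eta$. Varying $f'$ gives $\xi I+\Psi t=0$, so $\xi=0$ and $\Psi t=0$. Varying $\xi'$ then gives $f=0$. Varying $t'$ gives $t\in\ker d\gamma_b$, so $t=0$. Thus $\eta$ is $k$-contact, with Reeb fields $\partial/\partial z^\alpha$.

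Left translation by $G$ is free and proper and preserves $\eta$. Its momentum map $J=p\circ\operatorname{Ad}_{g^{-1}}$ is a submersion.

**Equality in (c).** Let $T=O$ be a complement of $\mathfrak kI$ in $\mathfrak m_\mu$, let $\Psi$ be the inclusion, and let $\gamma=0$. Then (6) holds.

At $x=(0,e,\mu,0)$ we have $dJ(u')=f'-\mu\circ\operatorname{ad}_{\xi'}$. Given $B\in T$, put $u=(0,0,\partial_\mu B,B)$. Every $t'\in T$ vanishes on $\partial_\mu B\in L$, so (7) gives
$$d\eta(u,u')=B(\mu\circ\operatorname{ad}_{\xi'})-B(f')=-B(dJ(u')).$$
Hence $\bar u$ solves (3), and $\mathfrak s_x=\mathfrak m_\mu$. Since (5) is an isomorphism, $\dim\Delta_x=\delta$.

**(d)** Straighten the commuting projected Reeb fields. In the resulting coordinates the reduced form is $dz+\gamma$, with $\gamma$ basic, and its defect is $\ker d\gamma$. For $\mu=0$ we have $\delta=(k^2-1)n$, which gives necessity.

Conversely, the matrices with $\sum_\alpha\xi^\alpha_\alpha=0$ form a complement of $\mathfrak gI$ of dimension $(k^2-1)n$. Choose $\Psi$ with values in this complement and injective on $\ker d\gamma_0$. Then (6) holds for small $O$. The model has $J^{-1}(0)=\{p=0\}$, and its reduction is $(V\times O,\,dz+\gamma)$. ∎

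**Remark 1 (recovering the known theorem).** For a diagonal level, the diagonal matrices in $\mathfrak m_\nu$ are those with entries $\xi_\alpha\in\mathfrak k_\alpha$. For such a matrix, a vector $v$ lies in $D_x$ and solves (2) exactly when $v-\xi_\alpha x\in S^\alpha_x$ for all $\alpha$. So the right side of (C2) is the part of $C_x$ produced by diagonal matrices. In particular, (C2) is necessary for reduction.

Suppose that (C1) holds, and let $v\in C_x$. By (1), $\iota_vd\eta^\alpha$ vanishes on each summand in (C1), hence on $T_xN_\alpha$. It therefore equals $\iota_{\xi_\alpha x}d\eta^\alpha$ for some $\xi_\alpha\in\mathfrak h_\alpha$. By (4), $\operatorname{diag}(\xi_\alpha)\in\mathfrak m_\nu$. Thus (C1) and (C2) together give $C_x=\mathfrak kx$.

**Lemma 2.** *Let $x$ lie in a clean level.*

(i) *If the level is intrinsic and $\mathfrak hx$ is closed, then $\Delta_x=0$.*

(ii) *If $\overline{\mathfrak gx}$ is closed, then*
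$$C_x=\{\overline{\xi x}:\xi\in\mathfrak g_{[\mu]},\ d_x(J_\xi|_N)=0\}.$$
*If also $d_xJ$ is onto, then $\Delta_x=0$.*

*Proof.* By (1), $\xi x\in T_xN$ if and only if $\xi\in\mathfrak g_{[\mu]}$.

In (i), we have $U_x=(\mathfrak hx)^\omega$ by (1). So $C_x=U_x\cap\mathfrak hx=\mathfrak kx$.

In (ii), $U_x\supset(\overline{\mathfrak gx})^\omega$, so $U_x^\omega\subset\overline{\mathfrak gx}$. By (1), $\overline{\xi x}\in U_x^\omega$ if and only if $dJ_\xi$ vanishes on $T_xN$. This gives the formula. If $d_xJ$ is onto, then $dJ(T_xN)=L$ contains $\mu$. The condition then forces $\mu(\xi)=0$, so $\xi\in\mathfrak k$. ∎

## 4. Proof of Theorem B

We use two standard tools.

* *Thom's transversality theorem* [13, §2.3]. Given countably many submanifolds of the 1-jet bundle of a vector bundle, the sections whose 1-jets are transverse to all of them form a residual set.
* *Semialgebraic dimension theory* [14, Chapter 2]. A semialgebraic set is a finite union of submanifolds. The union of a semialgebraic $r$-parameter family of linear subspaces of codimension at least $c$ is semialgebraic, of codimension at least $c-r$.

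Put $y=\dim P/G=m+kn$. Cover $P/G$ by countably many charts $O\subset\mathbb R^y$ over which $P\cong G\times O$.

For a form in $\mathcal E$, the momentum map and the exterior derivative descend to $P$. At a point $x$ above $(e,b)$, identify $D_x$ with $W=\mathfrak g\oplus\mathbb R^y$ by $d\rho$. Then $\overline{\xi x}$ becomes $\xi$, and by (1),
$$\omega(\xi+t,\xi'+t')=-\nu([\xi,\xi'])+\phi(t)(\xi')-\phi(t')(\xi)+\sigma(t,t').\tag{8}$$
Here $\nu=J(x)$, $\phi=dJ|_{\mathbb R^y}$ and $\sigma=\omega|_{\mathbb R^y}$. These data define a map
$$O\to Z=F\times\operatorname{Hom}(\mathbb R^y,F)\times\operatorname{Hom}(\Lambda^2\mathbb R^y,V).$$

An invariant form $\beta$ is locally $f\circ g^{-1}dg+\gamma$, with $f:O\to F$ and $\gamma\in\Omega^1(O,V)$ arbitrary. Adding $\rho^*\beta$ to $\eta$ adds $(f(b),d_bf,d\gamma_b)$ to the data. So the map from 1-jets of $\beta$ to $Z$ is a submersion.

It follows that, for a semialgebraic $\Sigma\subset Z$ of codimension $c$ and a generic form, the preimage of $\Sigma$ in every chart has dimension at most $y-c$. It is empty if $c>y$. All the properties in the theorem are $G$-invariant, so it suffices to check them above the points $(e,b)$.

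**(a)** The condition $\nu=0$ has codimension $kn$. Non-surjectivity of $\phi$ has codimension $y-kn+1$. Together they have codimension $y+1$, so $0$ is generically a regular value.

If $\nu=0$ and $\phi$ is onto, then (8) identifies the defect with the kernel of $\sigma|_{\ker\phi}$, where $\dim\ker\phi=m$. The $V$-valued two-forms on $\mathbb R^m$ whose kernel contains a given line have codimension $k(m-1)$. So the degenerate forms have codimension at least $(k-1)(m-1)$. This exceeds $m$ when $k\ge3$ and $m\ge3$. When $m=2$, only the zero form is degenerate, and its codimension is $k>2$.

In both cases the bad data have codimension greater than $kn+m=y$, so they are generically avoided. Theorem A(a) shows that the quotient is $k$-contact.

It remains to consider (C1). At a regular point of the zero level, $T_xN_1/T_xN$ has dimension $(k-1)n\geq2$. Also $T_xN$ contains $\mathfrak gx$ and the Reeb directions. Thus (C1) forces $\dim\ker\omega^1\ge2$.

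This inequality defines an algebraic subset of $\{\nu=0\}$. The subset is proper: pair $\mathfrak g$ with $n$ coordinates of $\mathbb R^y$, and take a form of maximal rank on the remaining coordinates. Generically, its preimage in each chart has dimension less than $m$, whereas the zero level there has dimension $m$. Hence (C1) fails on a nonempty zero level.

**(b)** The hypothesis is equivalent to $(k-1)(m-1)>y$. It also gives
$$(k-1)y=(k-1)m+k(k-1)n>k^2n.\tag{9}$$
For $v\in W$ and an arbitrary matrix $B\in\mathfrak g^{k\times k}$, consider
$$\iota_v\omega^\alpha=\sum_\beta\iota_{\xi^\alpha_\beta}\omega^\beta,\qquad \alpha=1,\dots,k.\tag{10}$$
For fixed $(v,B)$, these equations are linear in the data.

Let $\Sigma_1\subset Z$ be the set where (10) holds for some $B$ and some unit vector $v\in\mathbb R^y$. Fix such a pair. Let $W'\supset\mathfrak g$ be a hyperplane complementary to $v$, and let $\lambda\in W^*$ have kernel $W'$ and $\lambda(v)=1$.

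For any $\psi\in\operatorname{Hom}(W,V)$ with $\psi(v)=0$, the form $\lambda\wedge\psi$ is of type (8), with $\nu=0$. For this form, the difference of the two sides of (10), restricted to $W'$, is $\psi|_{W'}$. So (10) imposes at least $k(n+y-1)$ independent conditions. Consequently,
$$\operatorname{codim}\Sigma_1\ge k(n+y-1)-(y-1)-k^2n=(k-1)(m-1)>y.$$

Let $\Sigma_2$ be the set where (10) holds with $v=0$ for some $B$ whose rows are linearly independent in $\mathfrak g^k$. Such a $B:F\to V$ is onto, and (10) implies $B\circ\phi=0$. These are $ky$ independent conditions. By (9),
$$\operatorname{codim}\Sigma_2\ge ky-k^2n>y.$$

A generic form therefore avoids $\Sigma_1\cup\Sigma_2$. We claim that *every subspace $E\subset\mathfrak g$ is then closed in $W$.*

Let $\xi+t\in E^{\omega\omega}$. The annihilator of $E^\omega$ is spanned by the covectors $\iota_\zeta\omega^\beta$ with $\zeta\in E$. So $\xi+t$ satisfies (10) for some $B$ with entries in $E$. Then $t$ satisfies (10) for $B-\xi I$. Since $\Sigma_1$ is avoided, $t=0$.

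If $\xi\notin E$, the rows of $B-\xi I$ are independent modulo $E^k$. This is impossible because $\Sigma_2$ is avoided. The claim follows.

The claim does not involve $\mu$. Since $\xi\mapsto\overline{\xi x}$ is injective, Lemma 2 now gives all of (b).

**(c)** We first construct an exact $V$-valued two-form $\sigma$ on $\mathbb R^m$ with two properties. First, $\dim\ker\sigma_0\le2$. Second, on any closed ball about $0$, every sufficiently uniformly close two-form is degenerate somewhere. We use the consequence of Brouwer's theorem that a continuous map uniformly close to a linear isomorphism on such a ball has a zero.

For $m=1$, take $\sigma=0$. For $k=m=2$, take $\sigma=(b_1,b_2)\,db_1\wedge db_2$ and apply Brouwer's theorem to the two coefficients.

For $k=2$ and $m\ge3$, write $\mathbb R^m=\mathbb Re_0\oplus T'$, with coordinates $(s,b)$. On $T'$ take the nondegenerate form
$$\kappa=(db_1\wedge db_2+db_3\wedge db_4+\cdots,\ \ db_2\wedge db_3+db_4\wedge db_5+\cdots).$$
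Choose a linear map $\ell:T'\to\operatorname{Hom}(T',\mathbb R^2)$ such that
$$T'\oplus T'\to\operatorname{Hom}(T',\mathbb R^2),\qquad(u,b)\mapsto\iota_u\kappa+\ell(b)$$
is an isomorphism. Regard $\ell$ as a one-form on $T'$, and put $\sigma=\kappa+d(s\ell)$. Then $\ker\sigma_0=\mathbb Re_0$, and
$$(\iota_{e_0+u}\sigma_{(0,b)})|_{T'}=\iota_u\kappa+\ell(b).$$
For $\sigma'$ close to $\sigma$, the corresponding map has a zero $(u,b)$. The vector $e_0+u$ is then $\sigma'$-orthogonal to $T'$ and to itself, so it lies in the kernel of $\sigma'$.

Now $2\le(k^2-1)n$, so the model in the proof of Theorem A(d) has reduced two-form $\sigma$ near $0$. Here $P=G\times F\times O$. For nearby forms in $\mathcal E$, the momentum map is still a submersion. Over a small closed ball in $O$, its zero set in $\{e\}\times F\times O$ contains a graph $C^1$-close to $p=0$. The reduced two-form on this graph is uniformly close to $\sigma$, hence degenerate somewhere. ∎

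**Remark 3.** The proof of (b) uses only the closed two-form on $P$ and its equivariant momentum map. It therefore applies to any $k$-symplectic manifold $(P,\omega)$ with such a map and a free proper action, under the same inequalities with $m=\dim P-(k+1)n$. For generic invariant $\beta$, all orbit tangent spaces are closed for $\omega+d\beta$. The kernel of this form on any weakly regular level $J^{-1}(\mu)$ is then $(\mathfrak gx)^\omega\cap\mathfrak gx=\mathfrak g_\mu x$. So Günther's reduction claim, false in general, is generically true in this range.

## 5. Proof of Theorem C

**(a)** For a local defining form $\eta$, each Lie derivative $\mathcal L_{\xi_M}\eta$ vanishes on $D$. Cartan's formula and $[\zeta_M,\xi_M]=-[\zeta,\xi]_M$ then show that (1) still holds for $x\in N_{\mathfrak h}$, $u\in D_x$ and $\xi,\zeta\in\mathfrak h$. Therefore
$$U_x=(\mathfrak hx)^\omega,\qquad\omega(\xi x,\zeta x)=J(x)([\zeta,\xi])\quad(\xi,\zeta\in\mathfrak h).\tag{11}$$

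By linear duality, $v\in U_x^\omega$ if and only if (2) holds on $D_x$ for some $B$ with entries in $\mathfrak h$. Evaluating on $\mathfrak hx$ shows that such a $v$ lies in $U_x$ if and only if $B\in\mathfrak m_{J(x)}$. The surjection (5) and the dimension count of Section 3 give the bound. By (11), Lemma 2(i) also remains valid.

By transversality, $U$ is a $K$-invariant distribution of corank $k$ on $N=N_{\mathfrak h}$. It contains $\ker d\pi$, so it descends. If $\eta'$ locally defines $D_{\mathfrak h}$, then both $\pi^*\eta'$ and $\eta|_N$ define $U$. Their Levi forms have the same kernel $C_x$. Hence the kernel downstairs is $C_x/\mathfrak kx$.

**(b)** For such a local form, $dJ_\xi(R_\alpha)=0$ for $\xi\in\mathfrak h$. So the Reeb fields are tangent to $N$, which gives transversality. They commute with $\xi_M$ for $\xi\in\mathfrak k$. The proof of Theorem A(a) now applies in a submersion chart for $\pi$ with connected fibres. If the defect vanishes, it produces a local $k$-contact form defining $D_{\mathfrak h}$. Conversely, a $k$-contact distribution has nondegenerate Levi form.

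**(c)** Let $\beta\in\Omega^1(X,V)$ define a maximally non-integrable distribution. On $M=V\times\mathbb R\times X$ put $\eta=dz+e^s\beta$, so that
$$d\eta=e^s(ds\wedge\beta+d\beta).$$
Suppose that $(\dot z,\dot s,v)\in\ker d\eta$. Pairing with $\partial_s$ gives $\beta(v)=0$. Pairing with $\ker\beta$ gives $v=0$, and then $\dot s=0$. Thus $\eta$ is $k$-contact.

The free proper action $t\cdot(z,s,b)=(e^tz,s+t,b)$ preserves $\ker\eta$, and $J=z$. The level $\{z=0\}$ is admissible and transversal. Its reduction is $(X,\ker\beta)$.

For the last assertion, take $X=\mathbb R^4\times\mathbb R^k$ with coordinates $(q,w)$, and
$$\beta^1=dw_1+q_1dq_2+q_3dq_4,\qquad\beta^2=dw_2+w_2q_1dq_2,\qquad\beta^\alpha=dw_\alpha\quad(\alpha>2).$$
The Levi form is
$$(dq_1\wedge dq_2+dq_3\wedge dq_4,\ \ w_2\,dq_1\wedge dq_2,\ \ 0,\dots,0),$$
which is nondegenerate. Its values span a line exactly on $H=\{w_2=0\}$. So every local infinitesimal symmetry of $\ker\beta$ is tangent to $H$.

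Along $H$, the distribution $\ker\beta$ is also tangent to $H$. The Reeb fields of a $k$-contact defining form would be symmetries spanning a complement of $\ker\beta$. Hence no such form exists near any point of $H$. ∎

The following construction uses the classical tautological form of a coframe bundle. Compare Norris [12] and Vitagliano's multisymplectisation [11].

**Proposition 4 (homogeneous extension).** *Let $\tau:\widehat M\to M$ be the principal $GL(V)$-bundle of linear surjections $e:T_xM\to V$ with kernel $D_x$, and put $\Theta_e=e\circ d\tau$.*

(i) *One has $a^*\Theta=a\Theta$ for $a\in GL(V)$. The form $d\Theta$ is $k$-symplectic if and only if $D$ is maximally non-integrable.*

(ii) *An action preserving $D$ lifts to one preserving $\Theta$, and $\tau^{-1}(N_{\mathfrak h})$ is an intrinsic level of the lifted momentum map. In the situation of Theorem C(a), its quotient by $K$ is the corresponding bundle for $D_{\mathfrak h}$.*

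*Proof.* Homogeneity and the lift follow from the definition. Locally $\widehat M=GL(V)\times M$ and $\Theta=a\eta$. By homogeneity it suffices to work at $a=I$, where
$$d\Theta((c,v),(c',v'))=c\,\eta(v')-c'\eta(v)+d\eta(v,v').$$
So $(c,v)$ is in the kernel exactly when $v\in D$ and $\iota_vd\eta=-c\,\eta$. For $v\in D$, such a $c$ exists if and only if $v\in\ker\omega$, and it is then unique. This proves (i).

The lifted momentum map is $\widehat J(e)(\xi)=e(\xi x)$, which identifies the level. Restrict $e$ to $T_xN_{\mathfrak h}$ and divide by $\mathfrak kx$. By transversality, this defines a $K$-invariant map of principal bundles covering $\pi$. It is bijective on fibres and respects the tautological forms. This proves (ii). ∎

## 6. Proof of Theorem D

We have $D_x=Q\oplus\operatorname{Hom}(Q,V)$, with
$$\omega((q,p),(q',p'))=p'(q)-p(q').$$
For any subspace $E\subset D_x$, let $E_1$ be its projection to $Q$, let $E_0=E\cap\mathcal V_x$, and let $Q_0=\bigcap_{p\in E_0}\ker p$. The components of the elements of $E_0$ span the annihilator of $Q_0$. Hence $\widehat E_0=\operatorname{Hom}(Q/Q_0,V)$.

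A vector $(q,p)$ lies in $E^\omega$ when $p(q')=p'(q)$ for all $(q',p')\in E$. This forces $q\in Q_0$. For each such $q$, it consistently prescribes $p$ on $E_1$ and imposes nothing else. Thus $E^\omega$ projects onto $Q_0$ and meets $\mathcal V_x$ in $\operatorname{Hom}(Q/E_1,V)$.

Applying this twice, $E^{\omega\omega}$ projects onto $E_1$ and meets $\mathcal V_x$ in $\widehat E_0$. Since it contains $E$,
$$E^{\omega\omega}=E+\widehat E_0.\tag{12}$$
The case $E\subset Q$ appears in [4, §2.2].

**(a)** Take $E=\mathfrak hx=\mathfrak gx\cap D_x$. If $\widehat E_0=E_0$, then $E$ is closed and Lemma 2(i) applies.

If $\mathfrak h$ is a subalgebra, then $\mathfrak k=\mathfrak h$, and $E\subset E^\omega$ by (11). So $E^{\omega\omega}\subset E^\omega$ and $C_x=E^{\omega\omega}$. By (12), $\Delta_x\cong\widehat E_0/E_0$.

**(b)** The hypothesis is open, and it makes $\mathfrak h\to D_x\to Q$ injective. By (1), the derivative of $J|_{\mathfrak h}$ therefore maps $\mathcal V_x$ onto $\operatorname{Hom}(\mathfrak h,V)$. The set $N_{\mathfrak h}$ is open in the zero set of $J|_{\mathfrak h}$, so it is clean and transversal near $x$. Since $E_0=0$, part (a) gives zero defect.

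**(c)** Now $\mathfrak g\to D_x\to Q$ is injective. As in (b), $d_xJ$ is onto. By (12), $\overline{\mathfrak gx}$ is closed, so Lemma 2(ii) applies. ∎

**Example.** Let $k=2$, and let $SO(2)$ act on $\bigoplus^2T^*\mathbb R^2\times\mathbb R^2$ by lifted rotations. Take a point with $q=0$ and $p$ invertible. It is a regular point of the zero level. There $\dim E_0=1$ and $\dim\widehat E_0=4$, so the defect has dimension $3=(k^2-1)n$. The bound of Theorem A is thus attained on the phase space of a planar field with rotational symmetry.
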